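\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}

\title{S{\o}rensen's bound holds on every nonsingular surface in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that S{\o}rensen's bound, proved by Beelen, Datta and Homma for the Hermitian surface, holds for every nonsingular surface in $\PP^3$ over every finite field $\Fq$: such a surface of degree $e$ shares at most $de(q-1)+d+e$ rational points with a surface of degree $d$ not containing it. We also determine the extremal configurations, prove a stronger bound when the surface of smaller degree is not a union of planes, and give an extension to higher dimension.
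\end{abstract}

\maketitle

\section{Introduction}

Evaluating the forms of degree $d$ at the rational points of a projective surface over $\Fq$ produces a linear code. Its minimum distance is governed by the largest number of rational zeroes that such a form can have on the surface. Writing $N(V)$ for the number of $\Fq$-rational points of a variety $V$, one arrives at the following problem.

\begin{question}
Let $X\subset\PP^3$ be a nonsingular surface of degree $e$ over $\Fq$, and let $F$ be a form of degree $d$ over $\Fq$ that does not vanish identically on $X$. How large can $N(V(F)\cap X)$ be?
\end{question}

The degree of the intersection gives the estimate $de(q+1)$, see \cite{LR}. Other general estimates, obtained by intersection theory, are in \cite{ABHP,CLP}, and irreducible curves are treated in \cite{BN,H}. The best known exact answer concerns the non-degenerate Hermitian surface, for which $q=t^2$ and $e=t+1$. S{\o}rensen \cite{So} conjectured that in this case
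\begin{equation}\label{eq:sor}
N(V(F)\cap X)\le d(t^3+t^2-t)+t+1\qquad\text{for } d\le t.
\end{equation}
After the cases $d=2$ \cite{E} and $d=3$ \cite{BD}, this was proved by Beelen, Datta and Homma \cite{BDH}. Later work has turned to Hermitian varieties of higher dimension \cite{DM,M1,M2}. All these proofs use the special incidence geometry of Hermitian varieties.

The right-hand side of \eqref{eq:sor} can be rewritten as $de(q-1)+d+e$. We prove that in this form the bound needs neither the Hermitian hypothesis nor any condition on $q$, $d$ or $e$. Even nonsingularity can be weakened. Call three rational lines a \emph{tripod} if they pass through one point and are not coplanar. A surface that is nonsingular at its rational points contains no tripod, because the lines through such a point lie in its tangent plane. Given $d$ and $e$ rational points on two skew rational lines, we call the union of the $de$ lines connecting them a \emph{join of type $(d,e)$}.

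\begin{theorem}\label{main}
Let $F,G\in\Fq[x_0,x_1,x_2,x_3]$ be coprime forms of degrees $1\le d\le e$, and suppose that $\X=V(F)\cap V(G)$ contains no tripod.
\begin{enumerate}
\item[(a)] We have
$$N(\X)\le de(q-1)+d+e.$$
For $e\le q$, equality holds if and only if $\X$ is a join of type $(d,e)$.
\item[(b)] If $e\le q$ and $V(F)$ is not a union of rational planes, then
$$N(\X)\le e(dq+2-e)=de(q-1)+d+e-(e-d)(e-1).$$
For $d<e$, equality holds if and only if, in suitable coordinates over $\Fq$, the curve $\X$ is the union of one of the following sets of lines:
\begin{enumerate}
\item[(i)] $e$ rational lines from each ruling of a nonsingular quadric, where $d=2$;
\item[(ii)] the totally isotropic lines of a non-degenerate alternating form on $\F_s^4$, where $\F_s\subset\Fq$ and $(d,e)=(s+1,s^2+1)$;
\item[(iii)] the totally isotropic lines of a non-degenerate Hermitian form on $\F_{s^2}^4$, where $\F_{s^2}\subset\Fq$ and $(d,e)=(s+1,s^3+1)$.
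\end{enumerate}
\end{enumerate}
\end{theorem}

The bound in (a) is attained for all $q$ and all $d\le e\le q+1$, and $V(G)$ can be taken nonsingular if $e$ is prime to $q$. For $d=1$ it is Serre's bound for plane curves, and for $e=q+1$ it is Serre's bound for surfaces. Part (b) extends the bound $dt^3+(d-1)t^2+1$ of \cite[Theorem 5.1]{BDH}. Even for the Hermitian surface the theorem gives more than \cite{BDH}, see Corollary \ref{cor:herm}. In Section \ref{sec:high} we extend (a) to $\PP^n$ in the range $e\le(q+1)/2$.

The idea of balancing a count in the planes through one line against a double count on all lines is taken from \cite[Section 4]{BDH}. There the components of $\X$ other than lines are disposed of by means of the many lines on the Hermitian surface. A general surface has no lines at all. We use instead the bounds of Homma and Kim \cite{H,HK}, together with a study of the lines joining a point to its Frobenius image.

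\section{Preliminaries}

Varieties and their components are taken over $\overline{\F}_q$, and \emph{rational} means defined over $\Fq$. We put $p_k=q^k+\dots+q+1$ and $p_{-1}=0$. For a vector $x$, we denote by $x^{(q)}$ the vector of the $q$-th powers of its entries. We need three known bounds.

\begin{theorem}[{\cite{Se}}]\label{serre}
A hypersurface of degree $c$ in $\PP^n$ over $\Fq$ has at most $cq^{n-1}+p_{n-2}$ rational points. For $c\le q$, equality holds exactly for unions of $c$ rational hyperplanes through a subspace of codimension two.
\end{theorem}

\begin{theorem}[{\cite{HK}}]\label{sziklai}
A plane curve of degree $\beta$ over $\Fq$, possibly reducible but containing no rational line, has at most $(\beta-1)q+1$ rational points. Up to projective equivalence the only exception is a quartic over $\F_4$, whose rational points are the $14$ points of $\PP^2(\F_4)\setminus\PP^2(\F_2)$.
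\end{theorem}

\begin{theorem}[{\cite[Corollary 3.3]{H}}]\label{homma}
An irreducible non-planar curve of degree $\delta$ in $\PP^3$ over $\Fq$ has at most $\delta\bigl(q-1+4/(q^2+2q+3)\bigr)$ rational points.
\end{theorem}

Let $\Gamma$ be an irreducible variety and let $H$ be a form not vanishing on $\Gamma$. If the local equation of $H$ at $P$ lies in the $j$-th power of the maximal ideal of $\mathcal O_{\Gamma,P}$, then by \cite[Theorem 14.9]{Ma} the intersection cycle satisfies
\begin{equation}\label{eq:mult}
\mult_P(\Gamma\cdot V(H))\ge j\mult_P\Gamma .
\end{equation}

\begin{lemma}\label{basic}
An affine variety over $\Fq$ of pure dimension $k$ and degree $\delta$ has at most $\delta q^k$ rational points. An effective $k$-cycle $Z$ of degree $\delta$ in $\PP^n$, not necessarily defined over $\Fq$, satisfies $\sum_{P\in\PP^n(\Fq)}\mult_PZ\le\delta p_k$.
\end{lemma}

\begin{proof}
The first statement is in \cite[Proposition 2.3]{LR}. The second is clear for $k=0$. For $k\ge1$ we may assume that $Z$ is irreducible and, after shrinking $\PP^n$, that it lies in no rational hyperplane. Intersect $Z$ with each of the $p_n$ rational hyperplanes. By \eqref{eq:mult} and induction, $p_{n-1}\sum_P\mult_PZ\le p_n\delta p_{k-1}$. Since $n\ge k$, we have $p_n/p_{n-1}\le p_k/p_{k-1}$.
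\end{proof}

The next result is used only for the equality case of Theorem \ref{main}(b). A \emph{generalized quadrangle} of order $(u,v)$ is a system of points and lines with $u+1$ points on each line and $v+1$ lines through each point, in which two points lie on at most one line, and a point $P$ outside a line $\ell$ is collinear with exactly one point of $\ell$. It is \emph{weakly embedded} in $\PP^3(\Fq)$ if the following hold: it consists of rational points and lines spanning $\PP^3$; two of its lines that meet in $\PP^3$ do so in one of its points; and for each of its points $P$, the span of the points collinear with $P$ contains no further point of the quadrangle.

\begin{theorem}[{\cite{LP,BL}, see also \cite{TVM}}]\label{gq}
In suitable coordinates, a generalized quadrangle of order $(u,v)$ with $u,v\ge2$ that is weakly embedded in $\PP^3(\Fq)$ consists of the totally isotropic points and lines of a non-degenerate alternating or Hermitian form on $K^4$, for a subfield $K$ of $\Fq$.
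\end{theorem}

Finally we check that the configurations of Theorem \ref{main} attain the bounds.

\begin{proposition}\label{attained}
A join of type $(d,e)$ has $de(q-1)+d+e$ rational points, and the configurations {\rm(i)--(iii)} have $e(dq+2-e)$. None of them contains a tripod. For all $d\le e\le q+1$ there is a join of type $(d,e)$ of the form $V(F)\cap V(G)$ with $\deg F=d$ and $\deg G=e$, where $V(G)$ is nonsingular if $\gcd(e,q)=1$.
\end{proposition}

\begin{proof}
The lines of a join meet only in the $d+e$ given points, and those through one such point are coplanar. In (i)--(iii) there are $de$ lines. Each of them meets the others in $(d+e-2)/(d-1)$ points, and each of these points lies on $d$ coplanar lines. Hence the number of rational points is $de\bigl(q+1-(d+e-2)/d\bigr)=e(dq+2-e)$.

Let $f(x_0,x_1)$ and $g(x_2,x_3)$ be products of $e$ pairwise non-proportional rational linear forms. Take $G=f+g$, and let $F$ be the product of $d$ of the factors of $f$. Then $V(F)\cap V(G)=V(F)\cap V(g)$ is a join. If $\gcd(e,q)=1$, Euler's identity shows that $f$ and $g$ vanish, together with their partial derivatives, at any singular point of $V(G)$. This is impossible, as $f$ and $g$ are squarefree.
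\end{proof}

\section{Components that are not rational lines}

Let $F,G\in\Fq[x_0,\dots,x_n]$ be coprime forms of degrees $d\le e$, where $n\ge3$, and let $\X=V(F)\cap V(G)$. We abbreviate
$$S=de(q-1)+d+e,\qquad T=e(dq+2-e)\le S.$$
The inequality $N(\X)\le Sq^{n-3}+p_{n-4}$ follows from Theorem \ref{serre} in two cases. If $d=1$, then $S=eq+1$ and we apply that theorem inside the hyperplane $V(F)$. For $n=3$ this also settles the equality case. If $e\ge q+1$, then $S\ge dq^2+q+1$ and we apply it to $V(F)$. From now on we therefore assume
$$2\le d\le e\le q.$$

The components $\Gamma$ of $\X$ carry multiplicities $\mu_\Gamma$ with $\sum\mu_\Gamma\deg\Gamma=de$. We call $\Gamma$ \emph{simple} if $\mu_\Gamma=1$, that is, if the Jacobian matrix of $(F,G)$ has rank two at a general point of $\Gamma$. Conjugate components have the same degree and the same rational points. So if $Y$ is a Frobenius-stable union of components, each of which is non-simple or not defined over $\Fq$, then Lemma \ref{basic} gives
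\begin{equation}\label{eq:half}
N(Y)\le\tfrac12\,p_{n-2}\sum_{\Gamma\subset Y}\mu_\Gamma\deg\Gamma .
\end{equation}

For the other components we use \emph{Frobenius chords}, by which we mean the lines joining a non-rational point $x\in\Gamma$ to $x^{(q)}$. The first two of the polar forms $H_j$ below are those used in the method of St\"ohr and Voloch \cite{SV}, see also \cite{AV,BN}. We use the first one that does not vanish.

\begin{lemma}\label{chord}
Let $\Gamma\subset\PP^n$ be an irreducible variety over $\Fq$ of dimension $k\ge1$ and degree $\delta$. Suppose that a form $H$ of degree $c\le q-1$ vanishes on $\Gamma$, but not on all Frobenius chords of $\Gamma$. Then
$$N(\Gamma)\le\delta\Bigl(q-\frac{q-1}{c}\Bigr)p_{k-1}.$$
\end{lemma}

\begin{proof}
Write $H(x+\lambda x^{(q)})=\sum_{j=0}^c\lambda^jH_j(x)$, where $H_j$ is a form of degree $c+j(q-1)$. Both $H_0=H$ and $H_c=H(x^{(q)})$ vanish on $\Gamma$. By hypothesis there is a least $i$ such that $H_i$ does not vanish on $\Gamma$, and $1\le i\le c-1$.

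Let $P\in\Gamma(\Fq)$, and normalize to $1$ a coordinate that is non-zero at $P$. We compute in $\mathcal O_{\Gamma,P}$, with maximal ideal $\mm$. The entries of $u=x^{(q)}-x$ lie in $\mm$, so $H(x+\lambda u)=\sum_j\lambda^jh_j$ with $h_j\in\mm^j$. Since $x+\lambda x^{(q)}=(1+\lambda)x+\lambda u$, we have
$$\sum_j\lambda^jH_j=\sum_j\lambda^j(1+\lambda)^{c-j}h_j .$$
Thus $h_j=0$ for $j<i$, and $h_i=H_i$. Moreover $\sum_jh_j=H(x^{(q)})=0$, whence $H_i=-\sum_{j>i}h_j\in\mm^{i+1}$.

Applying \eqref{eq:mult} and Lemma \ref{basic} to the cycle $\Gamma\cdot V(H_i)$, we obtain
$$\frac{N(\Gamma)}{\delta p_{k-1}}\le\frac{c+i(q-1)}{i+1}=q-1-\frac{q-1-c}{i+1}\le q-\frac{q-1}{c},$$
where the last step uses $i+1\le c\le q-1$.
\end{proof}

For the rest of this section let $n=3$. The next lemma allows us to take for $H$ the form of smaller degree.

\begin{lemma}\label{notinF}
Let $\Gamma$ be a simple component of $\X$ that is defined over $\Fq$ and lies in no rational plane. Then some Frobenius chord of $\Gamma$ is not contained in $V(F)$.
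\end{lemma}

\begin{proof}
Suppose that all chords lie in $V(F)$. Choose $x\in\Gamma$ on no rational plane such that the Jacobian matrix of $(F,G)$ has rank two at $x$. Let $y=x^{(q)}$, and let $\ell$ be the chord through $x$ and $y$. The only component of $\X$ through $x$ is $\Gamma$, and it is not a line. Hence $G$ does not vanish identically on $\ell$. As $G(y)=0$, the order of $G|_\ell$ at $x$ is at most $e-1$. Therefore the length $\nu$ of the scheme $\Gamma\cap\ell$ at $x$ satisfies $\nu\le e-1<q$.

Let $W$ be the span of the vectors $x$ and $y$. A local parametrization of $\Gamma$ at $x$ has the form
$$x(z)=w(z)+z^\nu v+O(z^{\nu+1}),\qquad w(z)\in W[[z]],\quad w(0)=x,\quad v\notin W,$$
and $x(z)^{(q)}=y+O(z^q)$. By assumption $F(\lambda x(z)+\lambda'x(z)^{(q)})=0$ for all $\lambda,\lambda'$. Since $F$ vanishes on $W$ and $\nu<q$, the coefficient of $z^\nu$ is $\lambda\,\nabla F(\lambda x+\lambda'y)\cdot v$. So $\nabla F\cdot v$ vanishes identically on $\ell$.

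The tangent planes of $V(F)$ at $x$ and at $y$ thus both contain $\ell$ and $v$, and so they coincide. The second is the Frobenius image of the first. Hence this plane is rational, contrary to the choice of $x$.
\end{proof}

\begin{definition}\label{def}
Let $\J$ be the set of rational lines in $\X$, and let $\LL$ be their union. For a rational plane $\Pi$, let $a_\Pi$ be the number of lines of $\J$ in $\Pi$. Let $E_\Pi$ be the reduced union of the other components of $\X$ lying in $\Pi$, and put $\beta_\Pi=\deg E_\Pi$. Let $\X'$ be the union of the components lying in no rational plane, and put $\delta'=\sum_{\Gamma\subset\X'}\mu_\Gamma\deg\Gamma$.

Set $m_\Pi=e$ if $\Pi\subset V(F)$, and $m_\Pi=d$ otherwise. Finally, set
$$m=\max_\Pi m_\Pi,\qquad \tau=\frac{d-1}{d}+\frac{e-1}{m},\qquad\kappa=q+1-\tau .$$
\end{definition}

Each component of $\X$ belongs to exactly one of the curves $\LL$, $E_\Pi$, $\X'$. The set $\X\cap\Pi$ lies on a plane curve of degree $m_\Pi$, so
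\begin{equation}\label{eq:plane}
a_\Pi+\beta_\Pi\le m_\Pi .
\end{equation}
We have $de\kappa=S$ if $m=e$, and $de\kappa=T$ if $m=d$. Our aim is thus to show that $\X$ has at most $\kappa$ rational points per unit of degree. Note that
\begin{equation}\label{eq:kappa}
\kappa\ge q-\frac{e-2}{d}>q-\frac{q-1}{d}\ge\frac{q+1}{2}.
\end{equation}

\begin{corollary}\label{nonplanar}
If $\X'\ne\emptyset$, then $N(\X')<\kappa\delta'$. If $d\le q-1$, then even $N(\X')\le\bigl(q-(q-1)/d\bigr)\delta'$.
\end{corollary}

\begin{proof}
By \eqref{eq:half} and \eqref{eq:kappa}, it suffices to consider simple components defined over $\Fq$. For $d\le q-1$, apply Lemmas \ref{chord} and \ref{notinF}. For $d=e=q$ we have $\kappa=q-1+2/q$. The span of such a component is rational and hence equals $\PP^3$. So Theorem \ref{homma} applies, and $4/(q^2+2q+3)<2/q$.
\end{proof}

For the plane components we need an estimate with an additional term, which will be charged to the lines in the same plane.

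\begin{lemma}\label{planar}
If $E_\Pi\neq\emptyset$, then
$$N(E_\Pi)+\frac{a_\Pi\beta_\Pi}{m_\Pi}\le\kappa\beta_\Pi .$$
The inequality is strict unless $d=e=q=4$ and $E_\Pi$ is the exceptional quartic of Theorem \ref{sziklai}.
\end{lemma}

\begin{proof}
Write $\beta=\beta_\Pi$. The curve $E_\Pi$ is defined over $\Fq$ and contains no rational line. If it is the exceptional quartic, then \eqref{eq:plane} forces $m=e=4$ and $a_\Pi=0$, and $\kappa\beta=13+4/d\ge14$.

Otherwise $N(E_\Pi)\le(\beta-1)q+1$. By \eqref{eq:plane} we have $a_\Pi/m_\Pi\le1-\beta/m$, and also $\tau\le(m+e-2)/m$. Hence the right-hand side exceeds the left-hand side by at least
$$q-1-\beta\Bigl(\tau-\frac\beta m\Bigr)\ge q-1-\frac{\beta(m+e-2-\beta)}{m}.$$
For $\beta=m$ the numerator is $m(e-2)$. For $\beta\le m-1$ it is $\beta(e-1)+\beta(m-1-\beta)\le(m-1)(e-1)$. In both cases the fraction is smaller than $e-1\le q-1$.
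\end{proof}

\section{The contribution of the rational lines}

We begin with a count that is valid for every $n\ge3$. Let $\ell$ be a simple component of $\X$ that is a rational linear subspace. Following \cite{BD}, the \emph{book} $\B(\ell)$ is the set of the $q+1$ rational hyperplanes through $\ell$. At most one of them lies in $V(F)$, since otherwise $V(F)$ would be singular along $\ell$. For $\Pi\in\B(\ell)$, let $h_\Pi$ be the reduced equation in $\Pi$ of the union of those components of $\X$, other than $\ell$, that lie in $\Pi$. Put
$$b_\Pi=\deg h_\Pi,\qquad B=\sum_{\Pi\in\B(\ell),\ \Pi\not\subset V(F)}b_\Pi .$$

\begin{lemma}\label{book}
Define $\rho$ by $N(\X)=\rho\,q^{n-3}+p_{n-4}$.
\begin{enumerate}
\item[(a)] If no member of $\B(\ell)$ lies in $V(F)$, then $\rho\le T+(B-d-e+2)(q+1-e)$.
\item[(b)] If $\Pi_0\in\B(\ell)$ lies in $V(F)$, then $u:=e-1-b_{\Pi_0}\ge0$ and $\rho\le S+(B-d+1-u)(q+1-e)$.
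\end{enumerate}
\end{lemma}

\begin{proof}
We have $N(\ell)=(q+1)q^{n-3}+p_{n-4}$. The remaining rational points are distributed over the affine spaces $\Pi\setminus\ell$.

Let $\Pi\not\subset V(F)$. Divide $F|_\Pi$ and $G|_\Pi$ by the equation of $\ell$, obtaining $f\neq0$ and $g$. The greatest common divisor of $f$ and $g$ is divisible by $h_\Pi$, and its zero set lies in $\ell\cup V(h_\Pi)$. After removing it from $f$ and $g$, the common zero set is empty or has codimension two in $\Pi$, and its degree is at most $(d-1-b_\Pi)(e-1)$. By Lemma \ref{basic}, the number of rational points of $\X$ in $\Pi\setminus\ell$ is at most $q^{n-3}$ times
$$b_\Pi q+(d-1-b_\Pi)(e-1)=(d-1)(e-1)+b_\Pi(q+1-e).$$
Summing over the book gives (a), since $(q+1)\bigl(1+(d-1)(e-1)\bigr)=T-(d+e-2)(q+1-e)$.

In case (b) we have $V(G)\cap\Pi_0=\X\cap\Pi_0=\ell\cup V(h_{\Pi_0})$. Hence $u\ge0$, and
\begin{align*}
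\rho&\le q+1+(e-1-u)q+q(d-1)(e-1)+B(q+1-e)\\
&=S+(B-d+1)(q+1-e)-uq .
\end{align*}
The claim follows from $q\ge q+1-e$.
\end{proof}

We return to $n=3$, where $b_\Pi=a_\Pi-1+\beta_\Pi$. Let $r_P$ be the number of lines of $\J$ through a point $P$, and call $P$ a \emph{vertex} if $r_P\ge2$. If $\X$ contains no tripod, the lines through a vertex $P$ span a rational plane $\Pi_P$, and $r_P\le m_{\Pi_P}$ by \eqref{eq:plane}.

\begin{theorem}\label{bound}
Let $n=3$ and suppose that $\X$ contains no tripod. Then $N(\X)\le de\kappa$. If equality holds, then $\X$ consists of $de$ distinct rational lines, every vertex $P$ satisfies $r_P=m_{\Pi_P}$, and
\begin{equation}\label{eq:tau}
\sum_{P\in\ell(\Fq)}\frac{r_P-1}{r_P}=\tau\qquad\text{for all }\ell\in\J.
\end{equation}
\end{theorem}

\begin{proof}
For a simple line $\ell\in\J$, put $\gamma(\ell)=\sum_{\Pi\in\B(\ell)}b_\Pi/m_\Pi$.

\smallskip\noindent
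{\bf Case 1:} Some simple line $\ell\in\J$ has $\gamma(\ell)<\tau$. In the situation of Lemma \ref{book}(a) we get $B<d\tau\le d+e-2$, so $N(\X)<T\le de\kappa$. In the situation of Lemma \ref{book}(b) we have $m=e$ and
$$\frac Bd+\frac{e-1-u}{e}<\frac{d-1}d+\frac{e-1}e .$$
Then $B-d+1<ud/e\le u$, so $N(\X)<S=de\kappa$.

\smallskip\noindent
{\bf Case 2:} Every simple line $\ell\in\J$ has $\gamma(\ell)\ge\tau$. For $\ell\in\J$ let $w(\ell)=\sum_{P\in\ell(\Fq)}1/r_P$, so that $N(\LL)=\sum_{\ell\in\J} w(\ell)$. If $\ell$ is not simple, then $w(\ell)\le q+1<\kappa\mu_\ell$ by \eqref{eq:kappa}.

Let $\ell$ be simple. A plane $\Pi\in\B(\ell)$ contains $a_\Pi-1$ other lines $\ell'\in\J$, and each of them meets $\ell$ in a vertex $P$ with $\Pi_P=\Pi$. Summing over all lines $\ell'\ne\ell$ of $\J$ that meet $\ell$, we find
\begin{equation}\label{eq:w}
w(\ell)=q+1-\sum_{\ell'}\frac1{r_{\ell\cap\ell'}}\le q+1-\sum_{\Pi\in\B(\ell)}\frac{a_\Pi-1}{m_\Pi}\le\kappa+\sum_{\Pi\in\B(\ell)}\frac{\beta_\Pi}{m_\Pi}.
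\end{equation}
A plane $\Pi$ occurs in the books of at most $a_\Pi$ simple lines. Hence Corollary \ref{nonplanar} and Lemma \ref{planar} give
\begin{align*}
N(\X)&\le N(\LL)+\sum_\Pi N(E_\Pi)+N(\X')\\
&\le\kappa\sum_{\ell\in\J}\mu_\ell+\sum_\Pi\Bigl(N(E_\Pi)+\frac{a_\Pi\beta_\Pi}{m_\Pi}\Bigr)+N(\X')\\
&\le\kappa\Bigl(\sum_{\ell\in\J}\mu_\ell+\sum_\Pi\beta_\Pi+\delta'\Bigr)\le de\kappa .
\end{align*}

Suppose that equality holds. Then we are in Case 2, all lines of $\J$ are simple, $\X'=\emptyset$, and no rational point lies on two of the curves $\LL$, $E_\Pi$. Moreover a non-empty $E_\Pi$ must be an exceptional quartic with $d=e=4$, in which case $\X\cap\Pi=E_\Pi$. As $de=16$, the curve $\X$ would then also contain a rational line, or an exceptional quartic in another plane. Either has a rational point in $\Pi$, because every line of $\PP^2(\F_4)$ has a point outside $\PP^2(\F_2)$. This point would lie on $E_\Pi$ as well, a contradiction. So $\X=\LL$, and the remaining assertions express equality in \eqref{eq:w}.
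\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{bound} gives the inequality in (a). It also gives the inequality in (b) when $V(F)$ contains no rational plane. By Proposition \ref{attained}, the listed configurations attain the bounds.

Suppose that $N(\X)=de\kappa$. For each vertex $P$, the set $\X\cap\Pi_P$ lies on a plane curve of degree $m_{\Pi_P}=r_P$. Therefore
\begin{equation}\label{eq:star}
\X\cap\Pi_P\text{ is the union of the lines of $\J$ through }P.
\end{equation}
Call two vertices \emph{adjacent} if they lie on a line of $\J$. A line $\ell\in\J$ not through $P$ meets $\Pi_P$ in a single point. So by \eqref{eq:star},
\begin{equation}\label{eq:gq}
\text{exactly one vertex on $\ell$ is adjacent to $P$.}
\end{equation}

\smallskip\noindent
{\bf Case 1:} $m=e$. We claim that each line has exactly two vertices, with $r_P=d$ and $r_P=e$ respectively. For $d=e$ this is \eqref{eq:tau}. Let $d<e$. Two vertices with $r_P=e$ would contribute more than $\tau$ to \eqref{eq:tau}. If there were none, then $d(e-1)/e$ would be an integer, which it is not. So there is one, and \eqref{eq:tau} leaves room for exactly one vertex with $r_P=d$.

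We may thus view the lines as the edges of a graph on the vertices. Fix a vertex $P$. Let $A$ be the set of its neighbours and $A'$ the set of all other vertices, including $P$. By \eqref{eq:gq}, every edge joins $A$ to $A'$. Let $Q\in A$ and $P'\in A'\setminus\{P\}$. Applying \eqref{eq:gq} to $P'$ and the edge $PQ$ shows that $P'$ is adjacent to $Q$. Hence the graph is complete bipartite, with parts of sizes $d$ and $e$.

Two vertices in the same part have different planes by \eqref{eq:star}, and both planes contain the other part. So each part lies on a line. These two lines are skew, since $\X$ is not planar. Thus $\X$ is a join.

Equality in (a) forces $m=e$, because $T<S$ for $d<e$. This completes the proof of (a).

\smallskip\noindent
{\bf Case 2:} $m=d<e$. Each vertex lies on $d$ lines, and by \eqref{eq:tau} each line carries $(d+e-2)/(d-1)>2$ vertices.

If $d=2$, the quadric $V(F)$ contains no rational plane. It contains $2e$ rational lines, at most two through any point, so it is neither a cone nor a pair of conjugate planes. It is therefore nonsingular, and $G$ cuts out a divisor of type $(e,e)$ on it. This is (i).

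If $d\ge3$, then \eqref{eq:gq} shows that the vertices and lines form a generalized quadrangle of order $\bigl((e-1)/(d-1),d-1\bigr)$, and \eqref{eq:star} shows that it is weakly embedded. Theorem \ref{gq} gives (ii) or (iii), the orders of these quadrangles being $(s,s)$ and $(s^2,s)$.

\smallskip
To finish (b), we show that $N(\X)<T$ if $F=F_0H_1\cdots H_j$, where $j\ge1$, the $H_i$ are rational linear forms, and $F_0$ has degree $d_0=d-j\ge2$ and no rational linear factor. Let $\X_0=V(F_0)\cap V(G)$ and $T_0=e(d_0q+2-e)=T-jeq$. We already know that $N(\X_0)\le T_0$.

Add the plane curves $C_i=V(H_i)\cap V(G)$ to $\X_0$ one at a time. By Theorem \ref{serre} we have $N(C_i)\le eq+1$, with equality only if $C_i$ contains a rational line. Every rational line of $V(G)$ meets every $C_i$ in a rational point. Hence each step adds at most $eq$ points, except that a single step may add $eq+1$ if $\X_0$ contains no rational line. There are three possibilities.
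\begin{itemize}
\item $\X_0$ contains no rational line. Its plane curves $E_\Pi$ have degree at most $d_0\le q-1$. So Theorem \ref{sziklai} and Corollary \ref{nonplanar} give
$$N(\X_0)\le d_0e\bigl(q-(q-1)/d_0\bigr)=T_0-e(q+1-e)\le T_0-2.$$
\item $\X_0$ contains a rational line and $N(\X_0)<T_0$.
\item $N(\X_0)=T_0$. By Theorem \ref{bound}, $\X_0$ consists of $d_0e$ rational lines, at most $d_0$ through any point. They meet $C_1$ in at least $e$ rational points, so the first step adds fewer than $eq$ points.
\end{itemize}
In each case $N(\X)<T_0+jeq=T$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $X\subset\PP^3$ be a nonsingular surface over $\Fq$ of degree $e$, where $2\le e\le q$. Let $F$ be a form over $\Fq$ of any degree $d\ge1$ that does not vanish identically on $X$.
\begin{enumerate}
\item[(a)] If $d\le e$, then $N(V(F)\cap X)\le de(q-1)+d+e$. In case of equality, $V(F)\cap X$ is the section of $X$ by $d$ rational tangent planes through a line meeting $X$ in $e$ rational points. If moreover $d<e$, then $V(F)$ is the union of these planes.
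\item[(b)] If $e<d\le q$, then $N(V(F)\cap X)\le d(eq+2-d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities are those of Theorem \ref{main}, with the two surfaces interchanged in (b). In case of equality in (a), the intersection is the join of $d$ points $P_i$ with $e$ points on a line $L$. The plane spanned by $P_i$ and $L$ meets $X$ in $e$ lines through $P_i$. So it is tangent to $X$ at $P_i$, and it lies in $V(F)$ if $d<e$.
\end{proof}

For the Hermitian surface, part (a) is S{\o}rensen's conjecture, and its case $d=e$ is the statement proposed in \cite[Remark 5.4]{BDH}. We also obtain the following.

\begin{corollary}\label{cor:herm}
Let $X$ be a non-degenerate Hermitian surface over $\F_{t^2}$.
\begin{enumerate}
\item[(a)] For every power $q$ of $t^2$ and every $d\le t+1$, the largest number of $\Fq$-rational points that $X$ shares with a surface of degree $d$ over $\Fq$ not containing it is $d(t+1)(q-1)+d+t+1$.
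\item[(b)] Let $q=t^2$ and $2\le d\le t$. The bound $dt^3+(d-1)t^2+1$ is attained by a surface of degree $d$ that is not a union of rational planes if and only if $d=2$, $t=(d-1)^2$ or $t=(d-1)^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The form $\sum x_i^{t+1}$ has the shape $f+g$ used in Proposition \ref{attained}, which gives (a). In (b), necessity is Theorem \ref{main}(b) with $e=t+1$. For sufficiency we give $F$, together with a scalar multiple $G$ of a non-degenerate Hermitian form.

For $d=2$, take $F=x_0x_3-x_1x_2$ and $G=x_0x_3^t+x_3x_0^t-x_1x_2^t-x_2x_1^t$. On the quadric, parametrized by $(u_0v_0:u_0v_1:u_1v_0:u_1v_1)$, the form $G$ becomes $(u_0u_1^t-u_1u_0^t)(v_0v_1^t-v_1v_0^t)$. This gives (i).

For $t=s^2$, take $F=A_s$ and $G=A_t$, where $A_j=x_0x_1^j-x_1x_0^j+x_2x_3^j-x_3x_2^j$. For $t=s^3$, take $F=\sum x_i^{s+1}$ and $G=\sum x_i^{t+1}$. In both cases $V(F)$ is nonsingular. The $de$ lines in (ii), respectively (iii), are totally isotropic and stable under the Frobenius map of $\F_s$, respectively $\F_{s^2}$. So they lie on both surfaces, and by degree they make up the intersection.
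\end{proof}

\section{Hypersurfaces of higher dimension}\label{sec:high}

\begin{theorem}\label{high}
Let $n\ge4$, let $F,G\in\Fq[x_0,\dots,x_n]$ be coprime forms of degrees $d\le e$, and let $\X=V(F)\cap V(G)$. Suppose that the set of points of $\X$ where $\nabla F$ and $\nabla G$ both vanish has dimension at most $n-4$. If $e\le(q+1)/2$, or if some simple component of $\X$ is a rational linear subspace, then
$$N(\X)\le\bigl(de(q-1)+d+e\bigr)q^{n-3}+p_{n-4}.$$
The bound is attained by the cones over the examples of Proposition \ref{attained}.
\end{theorem}

\begin{proof}
As before, we may assume $2\le d\le e\le q$.

\smallskip\noindent
{\bf Case 1:} $\X$ has a simple rational linear component, say $\ell=V(x_0,x_1)$. Let $M$ be the restriction to $\ell$ of the matrix $\partial(F,G)/\partial(x_0,x_1)$. The other partial derivatives of $F$ and $G$ vanish on $\ell$, so $\det M$ is a non-zero form of degree $d+e-2$.

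A hyperplane $\Pi\in\B(\ell)$ is given by $(x_0,x_1)=zv_\Pi$, where $v_\Pi\in\Fq^2$ is non-zero and $z$ is a coordinate on $\Pi$. The restrictions of $F|_\Pi/z$ and $G|_\Pi/z$ to $\ell$ are the entries of $Mv_\Pi$. Hence the non-zero form $h_\Pi|_\ell$ divides both of these entries, and so it divides $\det M$. If two of the forms $h_\Pi|_\ell$ had a common factor, then $M$ would vanish on a subvariety of dimension $n-3$, which is excluded. Thus $\sum_\Pi b_\Pi\le d+e-2$, and either part of Lemma \ref{book} gives $\rho\le S$.

\smallskip\noindent
{\bf Case 2:} There is no such component, and $2e\le q+1$. Then $q\ge3$ and $e\le q-1$. Let $\Gamma$ be a simple component defined over $\Fq$. We claim that some Frobenius chord of $\Gamma$ is not contained in $\X$.

Otherwise the chord through a general point of $\Gamma$ lies in $\Gamma$. The affine cone $\hat\Gamma$ then contains $y+\lambda y^{(q)}$ for all $y\in\hat\Gamma$ and all $\lambda$. Fix $x\in\hat\Gamma$, and let $W_j$ be the span of $x,x^{(q)},\dots,x^{(q^j)}$. Suppose that $W_j\subset\hat\Gamma$ and $W_{j+1}\ne W_j$. The vectors $y+\lambda y^{(q)}$ with $y\in W_j$ form an irreducible subset of $W_{j+1}$ that properly contains the hyperplane $W_j$. This subset is dense, so $W_{j+1}\subset\hat\Gamma$. By induction, every point of $\Gamma$ lies on a rational linear subspace contained in $\Gamma$. There are only finitely many such subspaces, so $\Gamma$ is one of them, a contradiction.

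Lemma \ref{chord} therefore applies with $H=F$ or $H=G$. Using $p_{n-3}<q^{n-2}/(q-1)$ and $q\ge2e-1$, we get
$$\frac{N(\Gamma)}{q^{n-3}\deg\Gamma}\le q+1+\frac1{q-1}-\frac qe\le q-1+\frac1d+\frac1e=\frac S{de}.$$
For the remaining components, \eqref{eq:half} bounds the corresponding ratio by $\frac12\bigl(q+1+\frac1{q-1}\bigr)\le q-1+\frac1d$. Summing over all components gives $N(\X)\le Sq^{n-3}$.
\end{proof}

\begin{remark}
Some hypothesis on the singularities is necessary. Two cones in $\PP^3$ with a common vertex can meet in $de$ rational lines. These carry $deq+1$ rational points, which exceeds the bound of Theorem \ref{main}(a) by $(d-1)(e-1)$.

For the cone in $\PP^4$ over the Hermitian surface, the bound of Theorem \ref{high} is due to Manna \cite{M2}. We have not proved that bound for $n\ge4$ when $(q+1)/2<e\le q$ and $\X$ has no simple rational linear component. The exact maximum in Theorem \ref{main}(b), for pairs $d<e$ other than those in (i)--(iii), also remains to be found.
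\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHP} Y. Aubry, E. Berardini, F. Herbaut and M. Perret, \emph{Bounds on the minimum distance of algebraic geometry codes defined over some families of surfaces}, arXiv:1912.07450.

\bibitem{AV} Y. Aubry and J. F. Voloch, \emph{Rational points on smooth surfaces in $\PP^3$ over finite fields}, arXiv:2605.09166.

\bibitem{BD} P. Beelen and M. Datta, \emph{Maximum number of points on intersection of a cubic surface and a non-degenerate Hermitian surface}, arXiv:1802.06681.

\bibitem{BDH} P. Beelen, M. Datta and M. Homma, \emph{A proof of S{\o}rensen's conjecture on Hermitian surfaces}, Proc. Amer. Math. Soc. 149 (2021); arXiv:2001.07082.

\bibitem{BN} E. Berardini and J. Nardi, \emph{Curves on Frobenius classical surfaces in $\PP^3$ over finite fields}, arXiv:2111.09578.

\bibitem{BL} F. Buekenhout and C. Lef\`evre, \emph{Generalized quadrangles in projective spaces}, Arch. Math. 25 (1974), 540--552.

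\bibitem{CLP} A. Couvreur, P. Lebacque and M. Perret, \emph{Toward good families of codes from towers of surfaces}, arXiv:2002.02220.

\bibitem{DM} M. Datta and S. Manna, \emph{Maximum number of points on an intersection of a cubic threefold and a non-degenerate Hermitian threefold}, arXiv:2406.07326.

\bibitem{E} F. A. B. Edoukou, \emph{Codes defined by forms of degree 2 on Hermitian surfaces and S{\o}rensen's conjecture}, Finite Fields Appl. 13 (2007), 616--627.

\bibitem{H} M. Homma, \emph{A bound on the number of points of a curve in projective space over a finite field}, arXiv:1108.4975.

\bibitem{HK} M. Homma and S. J. Kim, \emph{Sziklai's conjecture on the number of points of a plane curve over a finite field III}, Finite Fields Appl. 16 (2010), 315--319.

\bibitem{LR} G. Lachaud and R. Rolland, \emph{On the number of points of algebraic sets over finite fields}, J. Pure Appl. Algebra 219 (2015), 5117--5136.

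\bibitem{LP} C. Lef\`evre-Percsy, \emph{Quadrilat\`eres g\'en\'eralis\'es faiblement plong\'es dans $PG(3,q)$}, European J. Combin. 2 (1981), 249--255.

\bibitem{M1} S. Manna, \emph{Maximum number of points of intersection of a non-degenerate Hermitian variety and a cubic hypersurface}, arXiv:2504.13106.

\bibitem{M2} S. Manna, \emph{Functional codes arising from rank $n$ Hermitian varieties and hypersurfaces in low dimensions}, arXiv:2605.23221.

\bibitem{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Se} J.-P. Serre, \emph{Lettre \`a M. Tsfasman}, Ast\'erisque 198--200 (1991), 351--353.

\bibitem{So} A. B. S{\o}rensen, \emph{Rational points on hypersurfaces, Reed--Muller codes and algebraic-geometric codes}, Ph.D. thesis, Aarhus, 1991.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) 52 (1986), 1--19.

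\bibitem{TVM} J. A. Thas and H. Van Maldeghem, \emph{Generalized quadrangles weakly embedded in finite projective space}, J. Statist. Plann. Inference 73 (1998), 353--361.

\end{thebibliography}

\end{document}
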